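\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\usepackage[final]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\pw}{\mathcal{P}W_\pi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\Cm}{\mathbb{C}_-}
\newcommand{\Cpm}{\mathbb{C}_\pm}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Summation of non-harmonic Fourier series by duality]
{Summation of non-harmonic Fourier series by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belov and Lyubarskii proved that a non-harmonic Fourier series in $L^2(-\pi,\pi)$ has a linear
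summation method whenever the generating function satisfies the Muckenhoupt condition $(A_2)$.
We give a short proof which reduces the theorem to the mean value inequality for one entire
function. It needs no weighted estimate of the Hilbert transform, no model spaces and no choice
of contours. It also shows that the $(A_2)$ condition is not necessary.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a complete and minimal system of exponentials
$\mathcal{E}(\La)=\{e^{i\la t}\}_{\la\in\La}$, $\La\subset\mathbb{C}$, in the space
$L^2(-\pi,\pi)$ with the measure $dt/2\pi$, and let $\{\phi_\la\}_{\la\in\La}$ be biorthogonal
to it. The expansion
\begin{equation}\label{series}
f\sim\sum_{\la\in\La}(f,\phi_\la)e^{i\la t}
\end{equation}
may diverge, and one tries to recover $f$ by inserting factors which do not depend on $f$.

\begin{definition}
A matrix $\{w(\la,n)\}_{\la\in\La,\,n\in\mathbb{N}}$ is a linear summation method for
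\eqref{series} if $w(\la,n)\to1$ as $n\to\infty$, $w(\la,n)\to0$ as $\la\to\infty$, and for
every $f\in L^2(-\pi,\pi)$ the sums
$$
S_nf=\sum_{\la\in\La}w(\la,n)(f,\phi_\la)e^{i\la t}
$$
converge and tend to $f$, both in the norm of $L^2(-\pi,\pi)$.
\end{definition}

Conditions for summability are stated in terms of the generating function $G$ of $\La$. This is
an entire function with simple zeros exactly at $\La$ which is \emph{of exponential type $\pi$ in
both half-planes}; that is, $G$ has exponential type $\pi$ and
$\limsup_{y\to+\infty}y^{-1}\log|G(\pm iy)|=\pi$. By the theorem of Pavlov \cite{Pav} and its
extensions due to Nikolski and Minkin, unconditional bases of exponentials are described by a
Carleson condition on $\La$ together with a Muckenhoupt condition on $G$. Belov and Lyubarskii
\cite[Theorem 1.1]{BL} found that the second condition alone gives summability.

\begin{thmA}
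If the generating function $G$ is of exponential type $\pi$ in both half-planes and
$|G|^2\in(A_2)$, that is,
\begin{equation}\label{A2}
A:=\sup_{J=[a,b]}\frac1{|J|^2}\int_J|G(t)|^2dt\int_J|G(t)|^{-2}dt<\infty,
\end{equation}
then the series \eqref{series} has a linear summation method.
\end{thmA}

There are two proofs in \cite{BL}, and we know of no later one. The first develops a theory of
weighted model spaces and their projections. The second integrates over contours selected by means
of Hayman's theorem. Both are written for $\La\subset\Cp$ and then adapted to the general case, and
both rest on the Hunt--Muckenhoupt--Wheeden theorem \cite{HMW} that the Hilbert transform is
bounded in $L^2(\R,|G|^2)$.

The proof below dispenses with all of these tools and treats every $\La$ at once. Beyond elementary
analysis it uses the Paley--Wiener theorem, inner-outer factorization, and the duality between
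compact, trace class and bounded operators. Only a small part of \eqref{A2} is needed. For
$z\notin\R$ put
$$
P_zv=\frac1\pi\int_\R\frac{|\Im z|}{|t-z|^2}\,v(t)\,dt,\qquad M(z)=P_z|G|^2\cdot P_z|G|^{-2}.
$$

\begin{theorem}\label{main}
Let $G$ be an entire function of exponential type $\pi$ in both half-planes, with simple zeros,
and let $\La$ be its zero set. Suppose that $G$ satisfies \eqref{A2} or, more generally, that
\begin{equation}\label{weak}
\liminf_{r\to+\infty}M(ir)<\infty.
\end{equation}
Then $\mathcal{E}(\La)$ is complete and minimal, and \eqref{series} has a linear summation method
in which every $S_n$ is a finite sum and $\|S_n\|\le1$.
\end{theorem}

\begin{remark}
It is asked in \cite[Section 1]{BL} whether \eqref{A2} is necessary for summability when
$\inf_{\la\in\La}\Im\la>0$. Theorem \ref{main} gives a negative answer, see
Subsection \ref{example}.
\end{remark}

We work in the Paley--Wiener space $\pw$ of entire functions of exponential type at most $\pi$
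which belong to $L^2(\R)$. Condition \eqref{weak} implies that $G/(t+i)\in L^2(\R)$, so $\pw$
contains the functions
$$
G_\la(z)=\frac{G(z)}{G'(\la)(z-\la)},\qquad\la\in\La.
$$
The result takes the following form, which contains \cite[Theorem 1.2]{BL}.

\begin{theorem}\label{main2}
For $G$ as in Theorem \ref{main} there are finite sums
$$
D_nF=\sum_{\la\in\La}w(\la,n)F(\la)G_\la,\qquad F\in\pw,
$$
such that $\|D_n\|\le1$ and both $D_n$ and $D_n^*$ tend strongly to the identity $I$.
\end{theorem}

The idea is to let duality produce the matrix. The only possible obstruction is a trace class
operator $T$ with zero diagonal in the system $\{G_\la\}$ and with $\tr T\ne0$. From $T$ we form an
entire function which equals $\tr T$ at the origin and is small in the mean on a sequence of large
circles. Hence $\tr T=0$.

Several ingredients are borrowed. The trace criterion (Lemma \ref{dual}) is known in the theory of
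rank one density for $M$-bases, see \cite{ALL,KLP} and \cite[Proposition 2.1]{Pysh}. When $T$ has
rank one, our entire function is a variant of the one used to study hereditary completeness by
Baranov, Belov and Borichev \cite{BBB} and in the last subsection of \cite{BL}, where the argument
ends with an appeal to \cite{HMW}. (Hereditary completeness under \eqref{A2} is due to Gubreev and
Tarasenko \cite{GT}.) Lemma \ref{cauchy} is the half-plane form of a standard fact on normalized
Cauchy transforms \cite[Chapter III]{Sar}; a discrete version of the kernel identity behind it is
applied to hereditary completeness in \cite[Section 4]{BBK}. Our contribution is the observation
that this lemma, which requires no regularity of the weight, can replace the weighted norm
inequality and handles every trace class $T$. All the lemmas are proved here.

{\bf Structure of the article.}
Section \ref{s2} contains four short lemmas, and Section \ref{s3} proves Theorems \ref{main} and
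\ref{main2}, hence Theorem A. This proof does not exhibit the matrix. Section \ref{s4}, on which
nothing else depends, recovers the explicit matrix of the first method of \cite{BL} and gives the
example announced above.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the variables involved, and $X\simeq Y$
if $X\lesssim Y\lesssim X$. For functions on $\R$, the symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer
to $L^2(\R)$. Finally, $H^p=H^p(\Cp)$, $F^\#(z)=\overline{F(\bar z)}$, and $c_z(t)=1/(t-z)$.

\section{Weights, traces and Cauchy integrals}\label{s2}

\subsection{The Muckenhoupt condition}
The following well-known estimate is the only point of the proof where \eqref{A2} occurs.

\begin{lemma}\label{poisson}
Condition \eqref{A2} implies that $\sup_{r>0}M(ir)<\infty$.
\end{lemma}

\begin{proof}
Let $v$ be $|G|^2$ or $|G|^{-2}$, and write $v^{\pm1}(E)=\int_Ev^{\pm1}$. For any $J=[-r,r]$ the
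Cauchy--Schwarz inequality and \eqref{A2} give
$$
|J|^2\le v(2J)\,v^{-1}(2J\setminus J)\le4A|J|^2\,\frac{v^{-1}(2J\setminus J)}{v^{-1}(2J)}.
$$
So $v^{-1}(J)\le\rho\,v^{-1}(2J)$ with $\rho=1-1/(4A)$, and therefore
$$
v(2^kJ)\le\frac{A4^k|J|^2}{v^{-1}(2^kJ)}\le\frac{A(4\rho)^k|J|^2}{v^{-1}(J)}\le A(4\rho)^kv(J).
$$
Thus $P_{ir}v\lesssim r^{-1}\sum_{k\ge0}4^{-k}v(2^kJ)\lesssim v(J)/|J|$. Multiply the estimates for
the two choices of $v$ and use \eqref{A2}.
\end{proof}

\subsection{The trace criterion}

\begin{lemma}\label{dual}
Let $\mathcal{D}$ be a linear space of compact operators on a separable Hilbert space. Suppose that
$\tr T=0$ for each trace class operator $T$ such that $\tr(DT)=0$ for all $D\in\mathcal{D}$. Then
there are $D_n\in\mathcal{D}$ with $\|D_n\|\le1$ such that $D_n\to I$ and $D_n^*\to I$ strongly.
\end{lemma}

\begin{proof}
Under the pairing $\tr(DT)$ the dual of the space of compact operators is the trace class, and its
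second dual is the space of bounded operators. The hypothesis says that $I$ lies in
$\mathcal{D}^{\perp\perp}$, which is canonically isometric to $\mathcal{D}^{**}$. The unit ball of a
normed space is weak$^*$ dense in the unit ball of its second dual (Goldstine's theorem). Hence $I$
is a limit of contractions from $\mathcal{D}$ in the weak operator topology. This topology is
metrizable on bounded sets, so we may take a sequence $D_n$. For every vector $x$, both
$\|D_nx-x\|^2$ and $\|D_n^*x-x\|^2$ are at most $2\|x\|^2-2\Re(D_nx,x)$, which tends to $0$.
\end{proof}

\subsection{Two estimates in Hardy spaces}
From now on $G$ is as in Theorem \ref{main}. By Lemma \ref{poisson} it satisfies \eqref{weak}.
Recall that for $F\in\pw$ we have $e^{i\pi z}F\in H^2$ and $|F(z)|\le e^{\pi|\Im z|}\|F\|$.

\begin{lemma}\label{divide}
If $N\in H^1$ vanishes on $\La\cap\Cp$, then
$$
\biggl|\frac{N(z)}{e^{i\pi z}G(z)}\biggr|\le\exp P_z\log\biggl|\frac NG\biggr|,
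\qquad z\in\Cp\setminus\La.
$$
\end{lemma}

\begin{proof}
Since $(G-G(0))/z\in\pw$, the function $e^{i\pi z}G/(z+i)$ is in $H^2$. Its inner factor has no
singular mass on $\R$, because $G$ is entire. It contains no $e^{iaz}$ with $a>0$, because
$\limsup_{y\to+\infty}y^{-1}\log|G(iy)|=\pi$. So it is the Blaschke product $B$ with zeros
$\La\cap\Cp$, and $|e^{i\pi z}G(z)|=|B(z)|\exp P_z\log|G|$. The factorization of $N$ gives
$|N(z)|\le|B(z)|\exp P_z\log|N|$.
\end{proof}

\begin{lemma}\label{cauchy}
Let $\psi$ be holomorphic in $\Cp$ with $\Re\psi(z)=P_z|G|^2$, and let $H\in L^2(\R)$. Then the
function
$$
U(z)=\frac{(Gc_z,H)}{1+\psi(z)}=\frac1{1+\psi(z)}\int_\R\frac{G(t)\overline{H(t)}}{t-z}\,dt
$$
belongs to $H^2$, and $\|U\|\le\pi\|H\|$.
\end{lemma}

\begin{proof}
Up to an imaginary constant,
$\psi(z)=\frac1{\pi i}\int_\R\bigl(\frac1{t-z}-\frac t{1+t^2}\bigr)|G(t)|^2dt$. Hence, for
$z,\zeta\in\Cp$,
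$$
(Gc_z,Gc_\zeta)=\pi i\,\frac{\psi(z)+\overline{\psi(\zeta)}}{z-\bar\zeta}
=\frac{\psi(z)+\overline{\psi(\zeta)}}2\,(c_z,c_\zeta).
$$
For finite sums $p=\sum a_kc_{z_k}$ and $q=\sum a_k\psi(z_k)c_{z_k}$ this gives
$$
\|Gp\|^2=\Re(p,q)\le\tfrac14\|p+q\|^2.
$$
So $p+q\mapsto(Gp,H)$ is a well-defined linear functional of norm at most $\|H\|/2$ on a subspace of
$L^2(\R)$. Represent it as $(\cdot,K)$ with $\|K\|\le\|H\|/2$. Then $U(z)=(c_z,K)$, which is $2\pi i$
times the orthogonal projection of $\overline K$ onto $H^2$.
\end{proof}

\section{Contractive summation method}\label{s3}

\subsection{Summation in $\pw$}
We apply Lemma \ref{dual} to the linear span of the operators $F\mapsto F(\la)G_\la$, $\la\in\La$.
Up to a scalar factor, a trace class operator on $\pw$ has the form $T=\sum_j(\cdot,H_j)F_j$, where
$F_j,H_j\in\pw$, $\sum_j\|F_j\|^2\le1$ and $\sum_j\|H_j\|^2\le1$. Its trace is $\int_\R u$, where
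$u=\sum_jF_j\overline{H_j}\in L^1(\R)$. Since $G_\la=Gc_\la/G'(\la)$, Theorem \ref{main2} will follow
once we show that the relations
\begin{equation}\label{diag}
\sum_jF_j(\la)(Gc_\la,H_j)=0,\qquad\la\in\La,
\end{equation}
imply $\int_\R u=0$.

\medskip
\noindent{\it Step 1. An entire function.} Put
$$
L(z)=\sum_j\int_\R\frac{F_j(t)G(z)-F_j(z)G(t)}{t-z}\,\overline{H_j(t)}\,dt.
$$
For $|z|\le R$ the modulus of the fraction is at most $C_R\|F_j\|(1+|G(t)|)/(1+|t|)$. This is clear
for $|t|\ge2R$, and for $|t|<2R$ it follows from the maximum principle in the variable $t$. The
majorant is in $L^2(\R)$ and $\sum_j\|F_j\|\|H_j\|\le1$, so $L$ is entire. By \eqref{diag}, $L$
vanishes on $\La$. Therefore
$$
\Psi(z)=\int_\R u(t)\,dt+z\,\frac{L(z)}{G(z)}
$$
is entire, and we have to prove that $\Psi(0)=0$. For $z\notin\R\cup\La$ we may split the fraction,
which gives
\begin{equation}\label{split}
\Psi(z)=\int_\R\frac{t\,u(t)}{t-z}\,dt-zQ(z),\qquad Q(z)=\frac1{G(z)}\sum_jF_j(z)(Gc_z,H_j).
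\end{equation}

\medskip
\noindent{\it Step 2. Estimate of $Q$.} Let $\mathbf F=(\sum_j|F_j|^2)^{1/2}\in L^2(\R)$. We claim
that
\begin{equation}\label{Qest}
|Q(z)|\le2\sqrt{\frac{\pi M(z)}{|\Im z|}}\;P_z\mathbf F,\qquad z\notin\R\cup\La.
\end{equation}
Passing to $G^\#,F_j^\#,H_j^\#$ interchanges the half-planes, so let us fix $z\in\Cp\setminus\La$.
Neither \eqref{diag} nor \eqref{Qest} is affected when $G$ is multiplied by a positive constant. We
may thus assume that $P_z|G|^2=1$ and choose $\psi$ in Lemma \ref{cauchy} with $\psi(z)=1$. Let
$U_j\in H^2$ correspond to $H_j$ by that lemma, and put $\mathbf U=(\sum_j|U_j|^2)^{1/2}$. Then
$\|\mathbf U\|\le\pi$, so $P_z\mathbf U^2\le\pi/\Im z$. The series
$$
N(\zeta)=\sum_je^{i\pi\zeta}F_j(\zeta)U_j(\zeta)
$$
converges in $H^1$. Its sum vanishes on $\La\cap\Cp$ by \eqref{diag}, and
$|N|\le\mathbf F\mathbf U$ a.e.\ on $\R$. Lemma \ref{divide} and Jensen's inequality give
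$$
|Q(z)|=2\biggl|\frac{N(z)}{e^{i\pi z}G(z)}\biggr|
\le2\exp P_z\log\frac{\mathbf F\mathbf U}{|G|}
\le2\,P_z\mathbf F\,\bigl(P_z\mathbf U^2\bigr)^{1/2}\bigl(P_z|G|^{-2}\bigr)^{1/2}.
$$
Since $P_z|G|^{-2}=M(z)$, this proves \eqref{Qest}.

\medskip
\noindent{\it Step 3. Means over circles.} Let $z=re^{i\theta}\notin\R\cup\La$ and $s=|\sin\theta|$.
For real $t$,
$$
|t-z|^2\ge(1-|\cos\theta|)(t^2+r^2)\ge\tfrac12s^2(t^2+r^2).
$$
In particular $P_zv\le2s^{-1}P_{ir}v$ for $v\ge0$. Now \eqref{split} and \eqref{Qest} yield
$$
|\Psi(re^{i\theta})|\lesssim s^{-5/2}\varepsilon(r),\qquad
\varepsilon(r)=\int_\R\frac{|t\,u(t)|}{\sqrt{t^2+r^2}}\,dt+\sqrt{M(ir)}\cdot\sqrt r\,P_{ir}\mathbf F.
$$
As $r\to\infty$, the integral tends to $0$ by dominated convergence. Also
$\sqrt r\,P_{ir}\mathbf F\to0$, because the functionals $\sqrt r\,P_{ir}$ are uniformly bounded on
$L^2(\R)$ and tend to $0$ on the dense set $L^1\cap L^2$. So $\liminf_{r\to\infty}\varepsilon(r)=0$
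by \eqref{weak}. The function $|\Psi|^{1/3}$ is subharmonic, hence for every $r>0$
$$
|\Psi(0)|^{1/3}\le\frac1{2\pi}\int_0^{2\pi}|\Psi(re^{i\theta})|^{1/3}d\theta
\lesssim\varepsilon(r)^{1/3}\int_0^{2\pi}\frac{d\theta}{|\sin\theta|^{5/6}}
\lesssim\varepsilon(r)^{1/3}.
$$
Thus $\Psi(0)=0$, and Theorem \ref{main2} is proved. \qed

\subsection{Summation in $L^2(-\pi,\pi)$}\label{transfer}
By the Paley--Wiener theorem, the formula
$\hat h(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{izt}\overline{h(t)}\,dt$ defines a conjugate-linear
isometry of $L^2(-\pi,\pi)$ onto $\pw$. Define $\phi_\la$ by $\hat\phi_\la=G_\la$. Since
$G_\la(\mu)=\delta_{\la\mu}$ for $\mu\in\La$, these functions are biorthogonal to $\mathcal E(\La)$,
so $\mathcal E(\La)$ is minimal. Take the matrix from Theorem \ref{main2}. For each $n$ it has
finitely many non-zero entries, and $w(\la,n)\to1$ because $D_nG_\la=w(\la,n)G_\la$. We have
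$\widehat{S_n^*h}=D_n\hat h$, so the isometry carries $S_n$ to $D_n^*$. Hence $\|S_n\|\le1$ and
$S_nf\to f$ for all $f$. In particular $\mathcal E(\La)$ is complete. This proves
Theorem \ref{main}, and with it Theorem A. \qed

\section{An explicit method and an example}\label{s4}

\subsection{The explicit matrix}
Assume \eqref{A2}, so that $\La\cap\R=\emptyset$. In this subsection only, we use the theorem of
\cite{HMW}: the Riesz projections $\mathcal P_\pm:L^2(\R)\to H^2(\Cpm)$ extend boundedly to
$L^2(\R,|G|^2)$. With it, the first method of \cite{BL} can be recovered from one identity, which is a
condensed form of the projection argument given there. Let
$$
\beta_n^\pm(z)=\prod_{\la\in\La\cap\Cpm,\ |\la|\ge n}\frac{1-z/\la}{1-z/\bar\la},\qquad
w(\la,n)=\beta_n^\pm(\la)\ \text{ for }\la\in\La\cap\Cpm.
$$
These are tails of Blaschke products which converge by the proof of Lemma \ref{divide} and whose zeros
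have no finite limit point. So $|\beta_n^\pm|=1$ on $\R$, and $\beta_n^\pm\to1$ pointwise on
$\Cpm\cup\R$. Also $w(\la,n)=0$ for $|\la|\ge n$. The identity is
\begin{equation}\label{explicit}
\sum_{\la\in\La}w(\la,n)F(\la)G_\la
=G\,\Bigl[\mathcal P_-\Bigl(\beta_n^+\frac FG\Bigr)+\mathcal P_+\Bigl(\beta_n^-\frac FG\Bigr)\Bigr],
\qquad F\in\pw.
\end{equation}
Both sides are continuous maps from $\pw$ to $L^2(\R)$, and the system $\{G_\la\}$ is complete by
Theorem \ref{main2} (or by Young's theorem \cite{Young}). So it is enough to take $F=Gc_\la$, with
$\la\in\La\cap\Cp$, say. Then $(\beta_n^+-\beta_n^+(\la))c_\la\in H^2(\Cp)$, while $c_\la$ and
$\beta_n^-c_\la$ lie in $H^2(\Cm)$. Hence both sides equal $\beta_n^+(\la)F$.

By dominated convergence $\beta_n^\pm F/G\to F/G$ in $L^2(\R,|G|^2)$. Thus the operators
\eqref{explicit}, which are uniformly bounded, tend strongly to $I$. The corresponding operators $S_n$
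have the same norms by Subsection \ref{transfer} and tend to $I$ on the complete system
$\mathcal E(\La)$. So this matrix is a summation method for \eqref{series} as well.

\subsection{The Muckenhoupt condition is not necessary}\label{example}
Let $\La$ be obtained from $\mathbb Z+i$ by moving the point $2^k+i$ to $2^k+ik$ for each $k\ge2$.
Then $\Im\la\ge1$ on $\La$, and the generating function is
$$
G(z)=m(z)\sin\pi(z-i),\qquad m(z)=\prod_{k\ge2}\Bigl(1-\frac{i(k-1)}{z-2^k-i}\Bigr).
$$
The strips $|\Re z-2^k|<2^{k-2}$ are disjoint, and outside the $k$-th strip the $k$-th factor is
$1+O(k2^{-k})$. Hence $|G(z)|\lesssim(1+|z|)e^{\pi|\Im z|}$ and $m(iy)\to1$ as $y\to\pm\infty$, so $G$
is of exponential type $\pi$ in both half-planes. For the same reason, on the real line
$$
|G(x)|^2\simeq1+\sum_{k\ge2}b_k(x),\qquad b_k(x)=\frac{k^2-1}{(x-2^k)^2+1}.
$$
We have $P_{ir}|G|^{-2}\lesssim1$ and
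$$
P_{ir}b_k=\frac{(k^2-1)(r+1)}{4^k+(r+1)^2}\le k^22^{-k}.
$$
So \eqref{weak} holds. By Theorem \ref{main}, the system $\mathcal E(\La)$ is complete and minimal and
\eqref{series} has a linear summation method.

On the other hand, let $J=[2^k,2^k+k]$ with $k\ge5$. Then $\int_J|G|^2\gtrsim k^2$. On the right half
of $J$ we have $|G|\simeq1$, so $\int_J|G|^{-2}\gtrsim k$. The quantity under the supremum in
\eqref{A2} is therefore $\gtrsim k$, and $|G|^2\notin(A_2)$.

\begin{thebibliography}{99}

\bibitem{ALL} S. Argyros, M. Lambrou, W. E. Longstaff, \emph{Atomic Boolean subspace lattices and
applications to the theory of bases}, Mem. Amer. Math. Soc. {\bf 91} (1991), no.~445.

\bibitem{BBB} A. Baranov, Yu. Belov, A. Borichev, \emph{Hereditary completeness for systems of
exponentials and reproducing kernels}, Adv. Math. {\bf 235} (2013), 525--554.

\bibitem{BBK} A. Baranov, Yu. Belov, A. Kulikov, \emph{Spectral synthesis for exponentials and
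logarithmic length}, arXiv:2010.13201.

\bibitem{BL} Yu. Belov, Yu. Lyubarskii, \emph{On summation of non-harmonic Fourier series},
arXiv:1312.6065.

\bibitem{GT} G. M. Gubreev, A. A. Tarasenko, \emph{Spectral decomposition of model operators in
de Branges spaces}, Sb. Math. {\bf 201} (2010), 1599--1634.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, R. Wheeden, \emph{Weighted norm inequalities for the conjugate
function and Hilbert transform}, Trans. Amer. Math. Soc. {\bf 176} (1973), 227--251.

\bibitem{KLP} A. Katavolos, M. Lambrou, M. Papadakis, \emph{On some algebras diagonalized by $M$-bases
of $\ell^2$}, Integral Equations Operator Theory {\bf 17} (1993), 68--94.

\bibitem{Pav} B. S. Pavlov, \emph{The basis property of a system of exponentials and the condition of
Muckenhoupt}, Dokl. Akad. Nauk SSSR {\bf 247} (1979), 37--40.

\bibitem{Pysh} A. Pyshkin, \emph{On $k$ point density problem for band-diagonal $M$-bases},
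arXiv:1906.00293.

\bibitem{Sar} D. Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, New York, 1994.

\bibitem{Young} R. M. Young, \emph{On complete biorthogonal systems}, Proc. Amer. Math. Soc. {\bf 83}
(1981), 537--540.

\end{thebibliography}

\end{document}
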